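\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\w}[1]{{\wedge^{#1}}}

\title[Primitive stability via totally positive matrices]{Primitive stable representations via totally positive matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of I.~Kim and S.~Kim that, for a surface with one boundary component, positive representations and holonomies of convex projective structures are primitive stable. In both cases the holonomy along a primitive geodesic is, up to bounded factors, a product of totally positive matrices from one finite set. We verify the Morse property of such products by direct estimates on minors.
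\end{abstract}

\maketitle

\section{Introduction}

Anosov representations \cite{La,GW} play the role of convex cocompact groups in higher rank. Kapovich, Leeb and Porti \cite{KLP2} characterized them by the condition that the orbit map sends geodesics of the group to uniformly Morse quasigeodesics. For a free group, one may impose this condition only on the axes of primitive elements. The representations so obtained are called \emph{primitive stable}. Minsky \cite{Mi} introduced them for $\mathrm{PSL}(2,\mathbb C)$, and the notion was carried to higher rank in \cite{GGKW,KK}. They form a domain of discontinuity for the outer automorphism group; see \cite{CMS} for a survey.

Throughout the paper, $\Sigma$ is a compact, connected, orientable surface of positive genus with exactly one boundary circle, and $\Gamma=\pi_1(\Sigma)$. Our purpose is to give a simple proof of the main theorem of \cite{KK}.

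\begin{theorem}[Kim--Kim]\label{main}
The following representations of $\Gamma$ are $\sigma_{mod}$-primitive stable:
\begin{enumerate}
\item the holonomy in $\PGL(3,\R)$ of any convex projective structure on $\Sigma$;
\item any positive representation in $\PGL(m,\R)$.
\end{enumerate}
\end{theorem}

In (1) the boundary holonomy may be hyperbolic, parabolic or quasi-hyperbolic. We need not distinguish these cases, nor (1) from (2). All these representations have a \emph{positive framing} in the sense of Fock and Goncharov, that is, an equivariant and positive choice of one flag for each lift of the boundary circle (Definition \ref{framing}). This is the only property we use.

\begin{theorem}\label{framed}
A representation $\Gamma\to\PGL(m,\R)$ with a positive framing is $\sigma_{mod}$-primitive stable.
\end{theorem}

The proof runs as follows. Tile the universal cover by ideal $N$-gons. By Whitehead's lemma, a primitive geodesic cannot cross $N+1$ successive sides with a common vertex. The framing attaches a basis of $\R^m$ to each side crossed, and the change of basis between two sides without a common vertex is totally positive. Read $N$ steps at a time, a primitive geodesic is therefore a word in finitely many totally positive matrices, and we conclude with the following fact.

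\begin{proposition}\label{products}
Let $\mathcal M\subset\mathrm{SL}(m,\R)$ be a finite set of totally positive matrices, and let $x$ be the base point of the symmetric space. The sequences $(g_nx)_{n\in\Z}$ such that $g_n^{-1}g_{n+1}\in\mathcal M$ for all $n$ are uniformly Morse.
\end{proposition}

The proof in \cite{KK} first establishes the $\sigma_{mod}$-regularity of the whole group, using Benz\'ecri's theorem in case (1) and Frenet curves in case (2). It then uses a continuous boundary map to keep primitive geodesics near flats, and finishes with the local-to-global theory of \cite{KLP}. More general tools have appeared since: cusped Hitchin representations \cite{CZZ}, Anosov representations over subflows \cite{Wa,TW}, and the divergence and extended geometric finiteness of positive representations \cite{FTWZ}. Singular value gaps obtained by any method give the Morse property through the higher rank Morse lemma \cite{KLP3}. We use none of these results. Apart from linear algebra and the basic topology of surfaces, the only theorem we quote is Whitehead's lemma.

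Several ideas below come from earlier work. The use of Whitehead's lemma to limit winding around the boundary is Minsky's \cite{Mi}, and it is also used in \cite{KK}. Fock and Goncharov wrote monodromies as products of totally positive triangular matrices \cite{FG}, and showed that framed convex projective structures are positive \cite{FG07}. Sections \ref{sec:convex} and \ref{sec:ps} contain direct proofs of the versions we need. The closest later works are those of Burelle and Treib \cite{BT}, who describe positive representations as Schottky groups, and of Kim, Tan and Zhang \cite{KTZ}. The latter deduce singular value gaps along directed sequences from positivity, and so obtain primitive stable representations of the free group of rank two. They prove that nested domains of flags shrink to points, and then upgrade divergence near flats to linear growth. Here Proposition \ref{products} comes instead from two short computations. The first is a form of the classical estimates for positive matrices \cite{Bi,Ho,FK}. The second, Lemma \ref{flat}, takes the place of the Morse lemma and of the local-to-global principle.

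\section{Preliminaries}

\subsection{Primitive geodesics and Whitehead's lemma}\label{sec:tiles}
An element of a free group is \emph{primitive} if it belongs to a free basis. Given a basis, a \emph{primitive geodesic} is an axis $q:\Z\to\Gamma$ of a primitive element in the Cayley tree. Let $S$ be the set of basis elements and their inverses. The \emph{Whitehead graph} of a cyclically reduced word has vertex set $S$, and an edge joining $s^{-1}$ to $t$ whenever $t$ follows $s$ cyclically in the word. Whitehead's lemma \cite{Wh} states that, in rank at least two, the graph of a cyclically reduced primitive word is disconnected or has a cut vertex.

Write the interior of $\Sigma$ as a hyperbolic surface $\Hy/\Gamma$ with one cusp, glued from an ideal $N$-gon $P$, where $N$ is four times the genus. We use the basis given by the side pairings. The sides of $P$ are then $P\cap sP$ for $s\in S$, and the Cayley tree is dual to the tiling of $\Hy$ by the translates of $P$. A geodesic $q$ of the tree crosses the sides
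\[ e_n=q(n)P\cap q(n+1)P,\qquad n\in\Z. \]
Let $V\subset\partial\Hy$ be the set of vertices of the tiling. Since there is only one cusp, $V$ is a single orbit with infinite cyclic stabilizers. For the same reason, the corners of $N$ consecutive tiles at a vertex represent all $N$ corners of $P$.

\begin{lemma}[cf.\ Minsky \cite{Mi}]\label{block}
If $q$ is a primitive geodesic, then $e_n$ and $e_{n+N}$ have no common endpoint.
\end{lemma}

\begin{proof}
Suppose that both end at $v$. The sides crossed in between separate $e_n$ from $e_{n+N}$, so they also end at $v$. Thus $q$ turns around $v$ in $N$ consecutive tiles. Identify $s\in S$ with the side $P\cap sP$. Each passage of $q$ through a tile gives an edge of the Whitehead graph of its period, joining the side of entry to the side of exit. So every two adjacent sides of $P$ are joined, and the graph contains a cycle through all its vertices. It is then connected without a cut vertex, contrary to Whitehead's lemma.
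\end{proof}

\subsection{Cartan projection and Morse quasigeodesics}
Let $G=\PGL(m,\R)$ with $m\ge2$. We represent its elements by matrices of determinant $\pm1$. Let $X=G/\mathrm{PO}(m)$, with base point $x$. If $\sigma_1(g)\ge\dots\ge\sigma_m(g)$ are the singular values of $g$, its \emph{Cartan projection} is
\[ \mu(g)=(\ln\sigma_1(g),\dots,\ln\sigma_m(g))\in\mathfrak a=\{a\in\R^m \mid a_1+\dots+a_m=0\}. \]
Writing $e^a$ for the diagonal matrix with entries $e^{a_i}$, we have $g=\kappa e^{\mu(g)}\kappa'$ with $\kappa,\kappa'$ orthogonal, and $d(x,gx)=|\mu(g)|$. The \emph{compound matrix} $\w k g$ is the matrix of $k\times k$ minors of $g$. It is multiplicative in $g$ by the Cauchy--Binet formula, and its Euclidean operator norm satisfies
\begin{equation}\label{norm}
\|\w k g\|=\sigma_1(g)\cdots\sigma_k(g)=\|\w{m-k}g^{-1}\|,\qquad 0\le k\le m.
\end{equation}

We recall the Morse property of \cite{KLP2} for the full chamber $\sigma_{mod}$. For small $\varepsilon>0$ put
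\[ \Delta_\varepsilon=\{a\in\mathfrak a\mid a_k-a_{k+1}\ge\varepsilon|a|\ \text{ for } 1\le k<m\}. \]
The directions of this cone form a compact convex subset $\Theta_\varepsilon$ of the interior of $\sigma_{mod}$, invariant under the opposition involution. These subsets exhaust the interior. A \emph{$\Theta_\varepsilon$-diamond} is a set
\[ \{he^ax\mid a\in\Delta_\varepsilon,\ b-a\in\Delta_\varepsilon\},\qquad h\in G,\quad 0\ne b\in\Delta_\varepsilon, \]
and its \emph{tips} are $hx$ and $he^bx$. A family of paths in $X$ is \emph{uniformly Morse} if there are constants $L,A,\varepsilon,D$ with the following properties. Each path is an $(L,A)$-quasigeodesic. Each compact subpath lies within distance $D$ of a $\Theta_\varepsilon$-diamond whose tips are within distance $D$ of the two endpoints of the subpath. Sequences are regarded as paths by joining consecutive points by geodesic segments.

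\begin{definition}[\cite{KK}]
A representation $\rho:\Gamma\to G$ is \emph{$\sigma_{mod}$-primitive stable} if the sequences $(\rho(q(n))x)_{n\in\Z}$, where $q$ runs over all primitive geodesics, are uniformly Morse.
\end{definition}

A uniformly Morse family remains so after a bounded perturbation or a linear change of parameter. In particular the base point plays no role. Neither does the free basis. Indeed, a change of basis is a quasi-isometry of Cayley trees. So every segment of an axis in one tree is uniformly close to a segment of the corresponding axis in the other, with nearby endpoints and comparable length.

\subsection{Positive representations and framings}
A matrix is \emph{totally positive} if all its minors are positive. An upper triangular matrix is \emph{triangularly positive} if all its minors are positive, except for those that vanish on every upper triangular matrix. Let $U$ be the set of unipotent triangularly positive matrices. Let $F^+$ and $F^-$ be the full flags of $\R^m$ whose $k$-dimensional subspaces are spanned by the first $k$ and the last $k$ standard basis vectors, respectively. A tuple of flags is \emph{positive} if it has the form
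\begin{equation}\label{pos}
g\cdot(F^+,\ F^-,\ u_1F^-,\ u_1u_2F^-,\ \dots),\qquad g\in G,\quad u_i\in U.
\end{equation}
A representation $\rho:\Gamma\to G$ is \emph{positive} if there is a continuous $\rho$-equivariant map from $\Lambda$ to the flag variety which sends positively oriented tuples to positive tuples. Here $\Lambda$ is the limit set of some hyperbolic structure on $\Sigma$ with a cusp or with geodesic boundary.

We call a tuple of distinct points on a circle \emph{ordered} if it is cyclically ordered for one of the two orientations.

\begin{definition}\label{framing}
A \emph{positive framing} of $\rho:\Gamma\to G$ is a $\rho$-equivariant map $\xi$ from $V$ to the flag variety which sends ordered quadruples to positive quadruples.
\end{definition}

Allowing both orientations is harmless, because
\begin{equation}\label{rev}
(F_1,F_2,F_3,F_4)\text{ positive}\ \Longrightarrow\ (F_1,F_4,F_3,F_2)\text{ positive}.
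\end{equation}
To see this, let $E=\mathrm{diag}(1,-1,1,\dots)$ and $u^*=Eu^{-1}E$. Jacobi's formula for the minors of an inverse shows that $u^*\in U$ when $u\in U$. The matrix $E(u_1u_2)^{-1}$ takes $(F^+,u_1u_2F^-,u_1F^-,F^-)$ to $(F^+,F^-,u_2^*F^-,u_2^*u_1^*F^-)$, which proves \eqref{rev}.

\section{Framings of convex projective structures}\label{sec:convex}

A \emph{convex projective structure} on $\Sigma$ identifies the interior of $\Sigma$ with $\Omega/\rho(\Gamma)$. Here $\Omega\subset\mathbb{RP}^2$ is an open convex domain, on which $\Gamma$ acts freely and properly through the holonomy $\rho$. The domain is necessarily properly convex.\footnote{Otherwise it is an affine half-plane or plane. The automorphism group of a half-plane is virtually solvable. In a group acting freely on the plane, all linear parts have eigenvalue $1$. The commutator subgroup then has unipotent linear parts, so the group is solvable. But $\Gamma$ is free of rank at least two.} Let $\mathcal C\subset\R^3$ be an open convex cone over $\Omega$, and let $\mathrm{dev}:\Hy\to\Omega$ be an equivariant homeomorphism lifting the identification.

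\begin{lemma}\label{bdry}
There is an equivariant choice, for each $v\in V$, of a point $p(v)\in\partial\Omega$ and a supporting line $\ell(v)$ of $\Omega$ at $p(v)$, such that:
\begin{enumerate}
\item $p(v)$ is an accumulation point of a $\Gamma$-orbit in $\Omega$;
\item $p(w)\notin\ell(v)$ whenever $w\ne v$;
\item $p$ sends ordered quadruples to ordered quadruples.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v\in V$ and a generator $c_v$ of its stabilizer, and let $A$ be the matrix of $\rho(c_v)$ preserving $\mathcal C$. The powers of $A$ are unbounded. If the eigenvalues of $A$ have the same modulus, $A$ therefore has exactly one nontrivial Jordan block. If they do not, one of $A^{\pm1}$ has a simple dominant eigenvalue. So, after replacing $c_v$ by its inverse if necessary, $A^n$ converges projectively to a matrix $B$ of rank one. Up to sign, $B$ maps the open set $\mathcal C$ into $\overline{\mathcal C}$, which contains no line. Hence $\ker B$ misses $\mathcal C$. It follows that $\rho(c_v)^n$ converges to a constant $p(v)$, uniformly on compact subsets of $\Omega$.

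The point $p(v)$ is fixed by $c_v$, so it lies on $\partial\Omega$. The supporting lines at $p(v)$ form a closed interval, possibly a point, so $c_v$ fixes one of them. Call it $\ell(v)$. Extend $c_v$, $p(v)$ and $\ell(v)$ to all of $V$ by equivariance. Then (1) holds.

For (2), we first show that $p$ and $\ell$ are injective. Let $v\neq w$. If $p(v)=p(w)$, then $c_v^2$ and $c_w^2$ fix this point and an extreme supporting line at it. If $\ell(v)=\ell(w)$, they fix this line and an endpoint of its intersection with $\partial\Omega$. In both cases they fix a flag. This is impossible, because they generate a non-abelian free group, whereas the stabilizer of a flag is solvable.

Now suppose that $p(w)\in\ell(v)$ with $w\neq v$. The points $p(c_v^nw)$ are distinct and lie on the segment $\ell(v)\cap\partial\Omega$. So one of them is an interior point of the segment, where the only supporting line is $\ell(v)$. Then $\ell(c_v^nw)=\ell(v)$, contrary to injectivity.

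For (3), note that every horocycle at $v$ has a half of the form $\bigcup_{n\ge0}c_v^nI$, with $I$ a compact arc. The image of this half under $\mathrm{dev}$ converges to $p(v)$. Let $(v_1,v_2,v_3,v_4)$ be ordered. Take two disjoint half-planes of $\Hy$, one containing horocycles at $v_1$ and $v_2$, and the other containing horocycles at $v_3$ and $v_4$. In each half-plane join the two half-horocycles by an arc, and apply $\mathrm{dev}$. We get disjoint paths in $\Omega$, from $p(v_1)$ to $p(v_2)$ and from $p(v_3)$ to $p(v_4)$. By the Jordan curve theorem, these two pairs of points are not linked on $\partial\Omega$. Likewise $\{p(v_2),p(v_3)\}$ and $\{p(v_4),p(v_1)\}$ are not linked. Hence $\{p(v_1),p(v_3)\}$ and $\{p(v_2),p(v_4)\}$ are linked, which is (3).
\end{proof}

\begin{proposition}\label{convex}
The map $\xi(v)=(p(v),\ell(v))$ is a positive framing of the holonomy $\rho$.
\end{proposition}

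\begin{proof}
Let $F_i=(p_i,\ell_i)$, $1\le i\le4$, be the flags of an ordered quadruple. We use Lemma \ref{bdry}(2) repeatedly. Choose coordinates $(t_1,t_2,t_3)$ in which $F_1=F^+$, $F_2=F^-$, and $t_1,t_3>0$ on $\mathcal C$. Then $(1,0,0)$ and $(0,0,1)$ belong to $\overline{\mathcal C}$. Since $F_3$ is transverse to $F_1$, we can write
\[ F_3=u_1F^-,\qquad u_1=\begin{pmatrix}1&\alpha&\lambda\\0&1&\beta\\0&0&1\end{pmatrix}. \]
Thus $p_3=[\lambda:\beta:1]$, and $\lambda>0$. The supporting line $\ell_3$ is the kernel of the form $t_1-\alpha t_2+(\alpha\beta-\lambda)t_3$. This form has the same nonzero sign at $(1,0,0)$ and $(0,0,1)$, so $\alpha\beta>\lambda>0$. Therefore $\beta\ne0$, and $u_1\in U$ exactly when $\beta>0$. We arrange this by changing the sign of $t_2$ if necessary.

Now take the columns of $u_1$ as a new basis. In the new coordinates $F_1=F^+$, $F_3=F^-$, and again $t_1,t_3>0$ on $\mathcal C$. The point $p_2$ becomes $[\alpha\beta-\lambda:-\beta:1]$. By Lemma \ref{bdry}(3), the line $t_2=0$ through $p_1$ and $p_3$ separates $p_2$ from $p_4$ in $\overline\Omega$. So the same computation, applied to $F_4$, produces a matrix $u_2\in U$. In the old coordinates $F_4=u_1u_2F^-$, as required.
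\end{proof}

\begin{proposition}\label{positive}
Every positive representation has a positive framing.
\end{proposition}

\begin{proof}
Consider the hyperbolic structure defining $\Lambda$, with a funnel attached if the boundary is geodesic. In the Klein model it is a convex projective structure. So Lemma \ref{bdry} gives an equivariant map $V\to\Lambda$ preserving ordered quadruples. Its composition with the positive boundary map is a positive framing, by \eqref{rev}.
\end{proof}

\section{Morse property and compound matrices}\label{sec:morse}

This section proves Proposition \ref{products} and does not involve the surface.

\subsection{Products of totally positive matrices}

\begin{lemma}\label{est}
Let $\mathcal M\subset\mathrm{SL}(m,\R)$ be a finite set of totally positive matrices. There are $\delta>0$ and $C\ge1$ with the following property. If $g$ is a product of $n\ge0$ elements of $\mathcal M$, and $h$ is any product of elements of $\mathcal M$, then for $1\le k<m$,
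\begin{gather}
\ln\sigma_k(g)-\ln\sigma_{k+1}(g)\ge\delta n,\label{gap}\\
\|\w kg\|\,\|\w kh\|\le C\,\|\w k(gh)\|.\label{mult}
\end{gather}
\end{lemma}

\begin{proof}
Fix $k$. The finitely many matrices $\w kM$, $M\in\mathcal M$, have positive entries.

For a square matrix $A=(a_{ij})$, put $A^\pm=\frac12(A\otimes A)(1\pm\tau)$, where $\tau$ exchanges the two tensor factors. Since $\tau$ commutes with $A\otimes A$, we have $(AB)^\pm=A^\pm B^\pm$. Moreover $\|A^-\|=\sigma_1(A)\sigma_2(A)$ and $\|A^+\|\le\sigma_1(A)^2$. The entries of $A^\pm$ are
\[ \tfrac12(a_{ij}a_{i'j'}\pm a_{ij'}a_{i'j}). \]
So there is $\delta>0$ such that $|A^-|\le e^{-\delta}A^+$ entrywise for all $A=\w kM$, $M\in\mathcal M$. Multiplying, we get $|A^-|\le e^{-\delta n}A^+$ entrywise for $A=\w kg$. Taking norms,
\[ \frac{\sigma_{k+1}(g)}{\sigma_k(g)}=\frac{\sigma_2(A)}{\sigma_1(A)}\le e^{-\delta n}. \]

For \eqref{mult} we may replace $\|\cdot\|$ by the sum $\|\cdot\|_1$ of the absolute values of the entries, and assume that the product $h$ is nonempty. Write $A=\w kg$ and $\w kh=QB$, where $Q$ is the compound matrix of the first factor of $h$. Let $\eta>0$ be the smallest entry of $Q$. As $A$ and $B$ have nonnegative entries,
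\[ \|AQB\|_1\ge\eta\,\|A\|_1\|B\|_1\ge\frac{\eta}{\|Q\|_1}\,\|A\|_1\|QB\|_1. \]
There are only finitely many choices of $Q$, so \eqref{mult} follows.
\end{proof}

\subsection{Distance to a flat}
Inequality \eqref{mult} says that $\mu$ is additive up to a bounded error. This is a familiar consequence of the Morse property. We use it in the opposite direction.

\begin{lemma}\label{flat}
Let $g,h\in G$ satisfy \eqref{mult} for $1\le k<m$, with $C\ge1$, and write $gh=\kappa e^{\mu(gh)}\kappa'$ with $\kappa,\kappa'$ orthogonal. Then
\[ d(gx,\ \kappa e^{\mu(g)}x)\le D, \]
where $D$ depends only on $C$ and $m$.
\end{lemma}

\begin{proof}
Replacing $g$ by $\kappa^{-1}g$ and $h$ by $h\kappa'^{-1}$, we may assume that $gh=\mathrm{diag}(t_1,\dots,t_m)$ with $t_i=\sigma_i(gh)$. Let $y_1,\dots,y_m$ be the rows of $g$. Then the rows of $h^{-1}$ are $y_i/t_i$. By \eqref{norm} and \eqref{mult}, for $1\le k\le m$,
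\begin{align*}
|y_1\wedge\dots\wedge y_k|&\le\|\w kg\|,\\
|y_k\wedge\dots\wedge y_m|&\le t_k\cdots t_m\,\|\w{m-k+1}h^{-1}\|
=\frac{\|\w{k-1}h\|}{\|\w{k-1}(gh)\|}\le\frac{C}{\|\w{k-1}g\|}.
\end{align*}
We combine these with the Hadamard--Fischer inequality
\[ |y_k|\,|y_1\wedge\dots\wedge y_m|\le|y_1\wedge\dots\wedge y_k|\,|y_k\wedge\dots\wedge y_m|. \]
(After projecting the other rows to $y_k^\perp$, this is just $|\omega\wedge\omega'|\le|\omega||\omega'|$ for decomposable $\omega,\omega'$.) Since $|\det g|=1$, the result is
\[ |y_k|\le C\,\frac{\|\w kg\|}{\|\w{k-1}g\|}=C\sigma_k(g). \]
So $e^{-\mu(g)}g$ has rows of length at most $C$ and determinant $\pm1$. Such matrices form a compact subset of $G$, and hence move $x$ a bounded distance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{products}]
Let $R=\max_{M\in\mathcal M}|\mu(M)|$. If $g$ is a product of $n$ elements of $\mathcal M$, then \eqref{gap} and the triangle inequality give
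\[ \delta n/2\le d(x,gx)=|\mu(g)|\le Rn,\qquad \mu(g)\in\Delta_{\delta/R}. \]
In particular our sequences are uniform quasigeodesics.

It remains to find a diamond for a segment $g_0x,\dots,g_nx$ with $n\ge1$. We may assume $g_0=1$. Write $g_n=\kappa e^{\mu(g_n)}\kappa'$, put $\varepsilon=\delta/2R$, and let $\Diamond$ be the $\Theta_\varepsilon$-diamond with tips $x$ and $g_nx=\kappa e^{\mu(g_n)}x$.

Fix $0\le j\le n$ and let $h=g_j^{-1}g_n$. By \eqref{mult} and submultiplicativity, the sum of the first $k$ coordinates of $\mu(g_j)+\mu(h)-\mu(g_n)$ lies in $[0,\ln C]$ for every $k$. So $\mu(g_n)-\mu(g_j)$ differs from $\mu(h)$ by a uniformly bounded vector. The vector $\mu(h)$ has gaps at least $\delta(n-j)$ and length at most $R(n-j)$. Hence there is $n_0$, depending only on $\mathcal M$, such that
\[ \mu(g_n)-\mu(g_j)\in\Delta_\varepsilon\quad\text{whenever } n-j\ge n_0. \]
For such $j$ the point $\kappa e^{\mu(g_j)}x$ lies in $\Diamond$, and Lemma \ref{flat} puts $g_jx$ within distance $D$ of it. For the other $j$, the point $g_jx$ is within distance $Rn_0$ of the tip $g_nx$.
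\end{proof}

\section{Primitive stable representations}\label{sec:ps}

Let $\xi$ be a positive framing of $\rho:\Gamma\to G$. For distinct $v,w,z\in V$, a \emph{frame} for $(v,w,z)$ is an element $g\in G$ such that $gF^+=\xi(v)$, $gF^-=\xi(w)$, and the line of the flag $g^{-1}\xi(z)$ is spanned by a vector with positive coordinates. Two frames for the same triple differ on the right by a positive diagonal matrix. If $g$ is a frame for $(v,w,z)$, then $gJ$ is a frame for $(w,v,z)$, where $J$ is the antidiagonal permutation matrix.

Suppose that $(v,w,w',z)$ is ordered, and write its image under $\xi$ in the form \eqref{pos}. The last columns of $u_1$, $u_1u_2$ and $u_2$ are positive. So $g$ is a frame for both $(v,w,w')$ and $(v,w,z)$, and $gu_1$ is a frame for $(v,w',z)$. This proves two facts.
\begin{itemize}
\item[(a)] Frames for $(v,w,z)$ exist, and they depend on $z$ only through the component of $\partial\Hy\setminus\{v,w\}$ containing it.
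\item[(b)] If $(v,w,w',z)$ is ordered, and $g$ and $h$ are any frames for $(v,w,z)$ and $(v,w',z)$, then $g^{-1}h$ is represented by a triangularly positive matrix.
\end{itemize}

\begin{lemma}\label{tp}
Let $(v,w,w',z,v')$ be ordered, and let $g$ and $g'$ be frames for $(v,w,z)$ and $(v',w',z)$. Then $g^{-1}g'$ is represented by a totally positive matrix.
\end{lemma}

\begin{proof}
Let $h$ be a frame for $(v,w',z)$. By (b), $u=g^{-1}h$ is triangularly positive. The quadruple $(w',v,v',z)$ is also ordered, so (b) shows that $u'=(hJ)^{-1}(g'J)$ is triangularly positive too. We have $g^{-1}g'=u\,(Ju'J)$. Expand a $k\times k$ minor of this product by the Cauchy--Binet formula. All terms are nonnegative, and the term with intermediate index set $\{m-k+1,\dots,m\}$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{framed}]
For $s\in S$, let $v_s$ and $w_s$ be the left and right endpoints of the side $P\cap sP$, as seen from $P$. Choose $z_s\in V$ in the open arc beyond this side, and a frame $f_s$ for $(v_s,w_s,z_s)$.

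Let $q$ be a primitive geodesic, and put
\[ s_n=q(n)^{-1}q(n+1),\qquad g_n=\rho(q(n))f_{s_n}. \]
By equivariance and (a), $g_n$ is a frame for the triple formed by the left endpoint of $e_n$, its right endpoint, and any point of $V$ in the open arc ahead of $e_n$. By Lemma \ref{block}, both endpoints of $e_{n+N}$ lie in this arc. Lemma \ref{tp}, with $z$ ahead of $e_{n+N}$, now shows that
\[ g_n^{-1}g_{n+N}=f_{s_n}^{-1}\,\rho(s_n\cdots s_{n+N-1})\,f_{s_{n+N}} \]
is represented by a totally positive matrix, which we scale to have determinant one. This matrix depends only on a word of length $N+1$. So it belongs to a finite set $\mathcal M$ independent of $q$ and $n$.

By Proposition \ref{products}, the sequences $(g_{jN}x)_{j\in\Z}$ are uniformly Morse as $q$ varies. For $jN\le n\le(j+1)N$, the point $\rho(q(n))x$ is at uniformly bounded distance from $g_{jN}x$. Therefore the sequences $(\rho(q(n))x)_{n\in\Z}$ are uniformly Morse.
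\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{convex} and \ref{positive}, the representations in (1) and (2) have positive framings. Theorem \ref{framed} applies to them.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. 85 (1957), 219--227.
\bibitem{BT} J.-P. Burelle and N. Treib, Schottky presentations of positive representations, arXiv:1807.05286.
\bibitem{CZZ} R. Canary, T. Zhang and A. Zimmer, Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups, Adv. Math. 404 (2022).
\bibitem{CMS} D. Chasteen-Boyd, S. Maloni and S. Schlich, Dynamics and geometry of character varieties for surface groups, arXiv:2607.06473.
\bibitem{FTWZ} X. Flamm, N. Tholozan, T. Wang and T. Zhang, Positive representations over real closed fields, arXiv:2601.05102.
\bibitem{FG} V. Fock and A. Goncharov, Moduli spaces of local systems and higher Teichm\"uller theory, Publ. Math. Inst. Hautes \'Etudes Sci. 103 (2006), 1--211.
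\bibitem{FG07} V. Fock and A. Goncharov, Moduli spaces of convex projective structures on surfaces, Adv. Math. 208 (2007), 249--273.
\bibitem{FK} H. Furstenberg and H. Kesten, Products of random matrices, Ann. Math. Statist. 31 (1960), 457--469.
\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard, Anosov representations and proper actions, Geom. Topol. 21 (2017).
\bibitem{GW} O. Guichard and A. Wienhard, Anosov representations: domains of discontinuity and applications, Invent. Math. 190 (2012), 357--438.
\bibitem{Ho} E. Hopf, An inequality for positive linear integral operators, J. Math. Mech. 12 (1963), 683--692.
\bibitem{KLP} M. Kapovich, B. Leeb and J. Porti, Morse actions of discrete groups on symmetric spaces, arXiv:1403.7671.
\bibitem{KLP2} M. Kapovich, B. Leeb and J. Porti, Anosov subgroups: dynamical and geometric characterizations, Eur. J. Math. 3 (2017), 808--898.
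\bibitem{KLP3} M. Kapovich, B. Leeb and J. Porti, A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings, Geom. Topol. 22 (2018), 3827--3923.
\bibitem{KK} I. Kim and S. Kim, Primitive stable representations in higher rank semisimple Lie groups, arXiv:1504.08056.
\bibitem{KTZ} S. Kim, S. P. Tan and T. Zhang, Weakly positive and directed Anosov representations, arXiv:2008.02424.
\bibitem{La} F. Labourie, Anosov flows, surface groups and curves in projective space, Invent. Math. 165 (2006), 51--114.
\bibitem{Mi} Y. Minsky, On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb C)$ characters, Israel J. Math. 193 (2013), 47--70.
\bibitem{TW} N. Tholozan and T. Wang, Simple Anosov representations of closed surface groups, arXiv:2307.02934.
\bibitem{Wa} T. Wang, Anosov representations over closed subflows, arXiv:2112.11305.
\bibitem{Wh} J. H. C. Whitehead, On certain sets of elements in a free group, Proc. London Math. Soc. 41 (1936), 48--56.
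\end{thebibliography}

\end{document}
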